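\documentclass[a4paper,reqno]{amsart}
\usepackage{amscd,amssymb,amsmath,amsthm}
\usepackage[margin=3.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\id}{id}

\newtheorem{thm*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Wieler solenoids, the uniform metric and Ruelle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deeley, Goffeng, Mesland and Whittaker proved that, in an irreducible Wieler solenoid defined by an open surjection, the unstable set of a finite invariant set is a covering space of the base. We give a short proof. When the solenoid carries the supremum metric, the projection maps every ball of a fixed radius isometrically onto a ball, and the unstable set is a union of such balls. We then recover their Morita equivalence, Cuntz-Pimsner model and six term exact sequence for the stable Ruelle algebra from a single pull-back groupoid.
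\end{abstract}

\maketitle

\section*{Introduction}

Extending Williams' description of expanding attractors \cite{Wil}, Wieler \cite{Wie} realized every irreducible Smale space with totally disconnected stable sets as the inverse limit $X$ of a single surjection $g:V\to V$. Deeley, Goffeng, Mesland and Whittaker \cite{DGMW} analyzed the case where $g$ is open. Their analysis rests on a covering theorem, from which they derive the structure and the $K$-theory of the stable Ruelle algebra. The aim of this paper is to prove these results more simply, under the same hypotheses.

The covering theorem is \cite[Theorem 2.12]{DGMW} in the arXiv version and Theorem 3.12 in the journal. Its proof uses Wieler's construction of the bracket to compute the coordinates of $[x,y]$, and passes to a deep coordinate projection $\pi_M$. It then builds a trivialization and its inverse out of brackets, and checks that both are well defined and continuous. Surjectivity comes from the density of the unstable set. The closest earlier result is due to Thomsen: as noted in \cite{DGMW}, the proof of \cite[Theorem 4.19]{Tho} contains a similar statement for expanding maps with dense periodic points. Later work on general Wieler solenoids \cite{DY,DEGY} refers to \cite{DGMW} for the open case.

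We replace the construction of trivializations by a change of metric. For a suitable metric $d$ on $V$, put
\[
\rho(x,y):=\sup_{n\geq 0}d(x_n,y_n),\qquad x,y\in X.
\]
There is a $\delta>0$ such that $\pi_0(x):=x_0$ maps each $\rho$-ball of radius $\delta$ isometrically onto a ball of radius $\delta$. These balls are the sheets of the covering, so there is no chart whose continuity needs checking. The image of the unstable set is then open, closed and invariant, which gives surjectivity.

The ingredients are classical. Contracting inverse branches on balls of uniform size are a basic tool for open expanding maps \cite[Chapter 7]{Rue}, \cite{PU}, and the adapted metric goes back to Mather \cite{Mat}. Local unstable sets are commonly described by closeness of backward orbits \cite{Rue,Put}; for Wieler solenoids see \cite{Wie} and \cite[Section 2]{DY}. We prove what we need of these facts, and only their arrangement is claimed as new. No result of \cite{DGMW} is used.

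We now state the results, which are Theorems 1--3 of \cite{DGMW}. In all three, $(X,\varphi)$ is an irreducible Wieler solenoid defined by an open surjection $g:V\to V$, and $P\subseteq X$ is a non-empty finite $\varphi$-invariant set. Section \ref{sec:smale} fixes the terminology and Section \ref{sec:wieler} proves the main theorem.

\begin{thm*}\label{thm:cover}
The map $\pi_0:X^u(P)\to V$ is a surjective covering map, and hence a locally trivial bundle with discrete fibres.
\end{thm*}

In Section \ref{sec:morita} we show that the stable Ruelle groupoid is the pull-back along $\pi_0$ of the Deaconu-Renault groupoid $\RR_g$. The equivalence space then comes with its topology, and the module computations become multiplications in one $C^*$-algebra. Let $E$ be the $C(V)$-correspondence of $g$, and let $H=L^2(X^u(P))_{C(V)}$ be the Hilbert module of $\pi_0$.

\begin{thm*}\label{thm:morita}
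The groupoids $G^s(P)\rtimes\Z$ and $\RR_g$ are Morita equivalent, and $C^*(\RR_g)\cong O_E$. Moreover, $C^*(G^s(P))\rtimes\Z\cong O_{\tilde E}$, where $\tilde E=H\otimes_{C(V)}E\otimes_{C(V)}H^*$ is regarded as a correspondence over $\K(H)$. The equivalence respects the $\Z$-valued cocycles and the isomorphisms are $\T$-equivariant.
\end{thm*}

Section \ref{sec:ktheory} treats $K$-theory. We use the same unbounded operator as \cite{DGMW}, but no unbounded Kasparov product has to be verified.

\begin{thm*}\label{thm:ktheory}
Write $S=C^*(G^s(P))\rtimes\Z$. There is an exact sequence
\[
\begin{CD}
K_0(C(V))@>1-\theta_*>>K_0(C(V))@>\iota_*>>K_0(S)\\
@A\partial AA @. @VV\partial V\\
K_1(S)@<\iota_*<<K_1(C(V))@<1-\theta_*<<K_1(C(V)).
\end{CD}
\]
Here $\theta$ and $\iota$ are the $*$-homomorphisms in \eqref{eq:maps}, and $\partial$ is the product with the unbounded Kasparov module $(L^2(Z),D_Z)$ of Proposition \ref{prop:cycle}.
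\end{thm*}

We do not revisit the applications to KMS weights and spectral triples given in \cite{DGMW}.

\section{Smale spaces and their groupoids}\label{sec:smale}

\subsection{The unstable topology}
A \emph{Smale space} \cite{Rue,Put} is a compact metric space $(X,d_X)$ with a homeomorphism $\varphi$, constants $\ep_X>0$ and $\lambda\in(0,1)$, and a continuous bracket $[x,y]\in X$ defined for $d_X(x,y)\leq\ep_X$. The following are required whenever the brackets involved are defined:
\begin{itemize}
\item[(B)] $[x,x]=x$, $\ [x,[y,z]]=[x,z]=[[x,y],z]$, and $\varphi[x,y]=[\varphi x,\varphi y]$;
\item[(C1)] if $[x,y]=y$, then $d_X(\varphi x,\varphi y)\leq\lambda d_X(x,y)$;
\item[(C2)] if $[x,y]=x$, then $d_X(\varphi^{-1}x,\varphi^{-1}y)\leq\lambda d_X(x,y)$.
\end{itemize}
It is \emph{irreducible} if for all non-empty open $U,U'$ there is an $n\geq0$ with $\varphi^n(U)\cap U'\neq\varnothing$.

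We write $x\sim_s y$ if $d_X(\varphi^nx,\varphi^ny)\to0$ as $n\to\infty$, and $x\sim_u y$ if this happens as $n\to-\infty$. The set $X^u(P)$ consists of the points unstably equivalent to a point of $P$. Its topology is generated by the sets
\[
X^u(x,\ep):=\{y: d_X(x,y)<\ep,\ [x,y]=x\},\qquad x\in X^u(P),\quad 0<\ep\leq\ep_X.
\]
The next lemma is standard. It is the only place where the bracket enters the proof of Theorem \ref{thm:cover}.

\begin{lemma}\label{lem:topology}
The topology of $X^u(P)$ is induced by the metric
\[
d_X^-(x,y):=\sup_{n\geq0}d_X(\varphi^{-n}x,\varphi^{-n}y).
\]
\end{lemma}

\begin{proof}
If $y\in X^u(x,\ep)$, then (B) gives $X^u(y,\ep-d_X(x,y))\subseteq X^u(x,\ep)$. It therefore suffices to show that, for small $\ep$, the set $X^u(x,\ep)$ is the $d_X^-$-ball of radius $\ep$ about $x$. It lies in that ball by (B), (C2) and induction.

Conversely, take $\ep\leq\ep_X$ so small that $d_X(x,y)<\ep$ implies $d_X(x,[x,y])\leq\ep_X$. Suppose $d_X^-(x,y)<\ep$ and put $z=[x,y]$. For every $n\geq0$, (B) gives $\varphi^{-n}z=[\varphi^{-n}x,\varphi^{-n}y]$, and hence $[\varphi^{-n}x,\varphi^{-n}z]=\varphi^{-n}z$. Applying (C1) $n$ times yields $d_X(x,z)\leq\lambda^n\ep_X$. Thus $z=x$, that is, $y\in X^u(x,\ep)$.
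\end{proof}

\subsection{The stable Ruelle groupoid}
The groupoid $G^s(P)$ of Putnam and Spielberg \cite{PS} is the relation $\sim_s$ on $X^u(P)$. It is locally compact, Hausdorff and \'etale. A basic neighbourhood of $(x,y)$ is the graph $\{(h(z),z):z\in U\}$ of the map
\[
h(z)=\varphi^{-N}[\varphi^Nz,\varphi^Nx],
\]
where $N$ is large, $U$ is a small neighbourhood of $y$ in $X^u(P)$, and $h(y)=x$. For small $U$ we have $d_X(\varphi^Nh(z),\varphi^Nz)\leq\ep_X$, so (B) and (C1) give $d_X(\varphi^{N+n}h(z),\varphi^{N+n}z)\leq\lambda^n\ep_X$. Hence
\begin{equation}\label{eq:locunif}
d_X(\varphi^nx,\varphi^ny)\to0\quad\text{locally uniformly in }(x,y)\in G^s(P).
\end{equation}

The \emph{stable Ruelle groupoid} is
\[
\GG:=G^s(P)\rtimes\Z=\{(x,n,y)\in X^u(P)\times\Z\times X^u(P):\varphi^nx\sim_sy\},
\]
with product $(x,n,y)(y,m,z)=(x,n+m,z)$. It is topologized by identifying $(x,n,y)$ with $(n,(\varphi^nx,y))\in\Z\times G^s(P)$. We use reduced groupoid $C^*$-algebras throughout. The \emph{stable Ruelle algebra} is $S:=C^*(G^s(P))\rtimes\Z=C^*(\GG)$.

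\section{Wieler solenoids as covering spaces}\label{sec:wieler}

Let $g$ be a continuous surjection of a compact metric space $(V,d_V)$. Wieler's axioms ask for constants $\beta>0$, $K\geq1$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{eq:axiom}
d_V(v,w)<\beta\ \Longrightarrow\ d_V(g^Kv,g^Kw)\leq\gamma^Kd_V(g^{2K}v,g^{2K}w),
\end{equation}
and such that $g^K(B(g^Kv,\ep))\subseteq g^{2K}(B(v,\gamma\ep))$ for all $v$ and $0<\ep\leq\beta$. The associated \emph{Wieler solenoid} is
\[
X=\{(x_0,x_1,\ldots)\in V^{\N}:g(x_{n+1})=x_n\},\qquad\varphi(x)=(gx_0,x_0,x_1,\ldots).
\]
By \cite[Theorem A]{Wie}, it is a Smale space for a metric $d_X$ inducing the product topology. We need this fact only to give a meaning to $X^u(P)$ and $G^s(P)$. From now on $g$ is open, and of the two axioms we use only \eqref{eq:axiom}.

\begin{lemma}\label{lem:metric}
There are a compatible metric $d$ on $V$ and a $\delta>0$ such that, for all $v,w\in V$,
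\begin{itemize}
\item[(a)] if $d(v,w)<2\delta$, then $d(v,w)\leq\gamma\,d(gv,gw)$;
\item[(b)] $B(gv,\delta)\subseteq g(B(v,\delta))$, the balls being taken with respect to $d$.
\end{itemize}
\end{lemma}

\begin{proof}
The open surjection $g^K\times g^K$ takes $\{d_V<\beta\}$ to a neighbourhood of the diagonal. By compactness, this neighbourhood contains $\{d_V<\eta\}$ for some $\eta>0$. So \eqref{eq:axiom} gives $d_V(v,w)\leq\gamma^Kd_V(g^Kv,g^Kw)$ whenever $d_V(v,w)<\eta$. Put
\[
d(v,w):=\max_{0\leq i<K}\gamma^id_V(g^iv,g^iw).
\]
Then $\gamma\,d(gv,gw)$ is the maximum of the same terms over $1\leq i\leq K$. If $d(v,w)<\eta$, the term $i=K$ dominates the term $i=0$, and so $d(v,w)\leq\gamma\,d(gv,gw)$.

Likewise, the open map $\id\times g$ takes $\{d<\eta\}$ to a neighbourhood of the graph of $g$. This contains $\{(v,w):d(gv,w)<\delta\}$ for some $0<\delta\leq\eta/2$, and (a) holds for this $\delta$. Each $w\in B(gv,\delta)$ is then $gw'$ for some $w'$ with $d(v,w')<\eta$. It follows that $d(v,w')\leq\gamma\,d(gv,w)<\delta$, which is (b).
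\end{proof}

Fix $d$ and $\delta$, and let $B_\rho(x,\delta)$ denote the balls of the metric $\rho(x,y)=\sup_nd(x_n,y_n)$ on $X$.

\begin{prop}\label{prop:balls}
For each $x\in X$, the ball $B_\rho(x,\delta)$ lies in the unstable class of $x$, and $\pi_0$ maps it isometrically onto $B(x_0,\delta)$. For each $v\in V$,
\begin{equation}\label{eq:sheets}
\pi_0^{-1}(B(v,\delta))=\bigsqcup_{x\in\pi_0^{-1}(v)}B_\rho(x,\delta).
\end{equation}
\end{prop}

\begin{proof}
If $\rho(x,y)<2\delta$, then (a) gives $d(x_n,y_n)\leq\gamma^nd(x_0,y_0)$ for all $n$. Thus
\begin{equation}\label{eq:isometry}
\rho(x,y)<2\delta\ \Longrightarrow\ \rho(x,y)=d(x_0,y_0)\ \text{ and }\ x\sim_uy.
\end{equation}
In particular, $\pi_0$ is isometric on $B_\rho(x,\delta)$. Given $y_0\in B(x_0,\delta)$, use (b) to choose successively $y_{n+1}\in B(x_{n+1},\delta)$ with $gy_{n+1}=y_n$. The resulting $y\in X$ has $\rho(x,y)\leq\delta$, and so $\rho(x,y)=d(x_0,y_0)<\delta$ by \eqref{eq:isometry}. This proves the first assertion.

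If $y_0\in B(v,\delta)$, the first assertion provides an $x\in B_\rho(y,\delta)$ with $x_0=v$, which gives the equality of sets in \eqref{eq:sheets}. If two of the balls meet, their centres are less than $2\delta$ apart and both lie over $v$. They coincide by \eqref{eq:isometry}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
The metrics $\rho$ and $d_X^-$ are uniformly equivalent. Indeed, $x_n=\pi_0(\varphi^{-n}x)$ and $\pi_0$ is uniformly continuous for $d_X$, so $\rho$ is small when $d_X^-$ is. Conversely, $d_X$ is small when $\rho$ is, and $\varphi^{-1}$ does not increase $\rho$. By Lemma \ref{lem:topology}, $X^u(P)$ carries the topology of $\rho$.

Each ball in \eqref{eq:sheets} lies in one unstable class, so it is either contained in $X^u(P)$ or disjoint from it. Those contained in $X^u(P)$ are disjoint open sets, each mapped homeomorphically onto $B(v,\delta)$. Thus $B(v,\delta)$ is evenly covered.

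It follows that $W:=\pi_0(X^u(P))$ contains the $\delta$-ball about each of its points, so $W$ is open and closed. It is non-empty, and $g(W)\subseteq W$ because $X^u(P)$ is $\varphi$-invariant. Hence $\pi_0^{-1}(W)$ is a non-empty clopen subset of $(X,d_X)$ which $\varphi$ maps into itself. By irreducibility it is all of $X$. Since $g$ is onto, $W=\pi_0(X)=V$.
\end{proof}

\begin{remark}
Irreducibility was used only for surjectivity. Finiteness of $P$ was not used: the proof applies to any non-empty $\varphi$-invariant union of unstable classes.
\end{remark}

\begin{example}
Let $V=\R/\Z$ and $g(v)=mv$ with $m\geq2$, and let $P=\{(0,0,\ldots)\}$. The map $t\mapsto(t,t/m,t/m^2,\ldots)$ identifies $\R$ with $X^u(P)$. At small distances $\rho$ is the Euclidean metric, and $\pi_0$ is the universal covering of the circle.
\end{example}

\section{The stable Ruelle algebra as a Cuntz-Pimsner algebra}\label{sec:morita}

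We abbreviate $Y:=X^u(P)$, and write $r$ and $s$ for range and source maps.

\subsection{The pull-back groupoid}
The map $g$ is open, and locally injective by Lemma \ref{lem:metric}(a), so it is a local homeomorphism. Its \emph{Deaconu-Renault groupoid} is the \'etale groupoid
\[
\RR_g=\bigcup_{k,l\geq0}\RR^{k,l},\qquad\RR^{k,l}:=\{(v,k-l,w):g^kv=g^lw\}.
\]
Each $\RR^{k,l}$ is open and carries the topology inherited from $V\times V$, so it is also compact. For a local homeomorphism $p:T\to V$, the \emph{pull-back}
\[
\RR_g[T]:=\{(x,n,y):(p(x),n,p(y))\in\RR_g\}
\]
is topologized as the fibre product $T\times_V\RR_g\times_VT$. It is \'etale, since local homeomorphisms are stable under base change and composition.

\begin{prop}\label{prop:pullback}
As topological groupoids, $\GG=\RR_g[Y]$.
\end{prop}

\begin{proof}
Since $X$ has the product topology, $x\sim_sy$ if and only if $d(g^nx_0,g^ny_0)\to0$. If $d(g^nx_0,g^ny_0)<2\delta$ for all $n\geq l$, then Lemma \ref{lem:metric}(a) gives $d(g^lx_0,g^ly_0)\leq2\delta\gamma^m$ for every $m$, so $g^lx_0=g^ly_0$. Hence $x\sim_sy$ if and only if $g^lx_0=g^ly_0$ for some $l$ (cf.\ \cite[Section 2.2]{DY}). By \eqref{eq:locunif}, a single $l$ works on a neighbourhood of any given point of $G^s(P)$.

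Apply this to the pairs $(\varphi^nx,y)$. We find that $\GG=\RR_g[Y]$ as groupoids, and that $(x,n,y)\mapsto(x_0,n,y_0)$ locally takes values in a single $\RR^{k,l}$. As $r$ and $s$ are continuous on $\GG$, the identity map $\GG\to\RR_g[Y]$ is continuous. It intertwines the source maps, which are local homeomorphisms, so it is a homeomorphism.
\end{proof}

Now pull back along $\pi_0\sqcup\id:Y\sqcup V\to V$, and put
\[
\LL:=\RR_g[Y\sqcup V].
\]
This is a linking groupoid, as in \cite{SW}. Its reductions to $Y$ and $V$ are $\GG$ and $\RR_g$. The arrows from $V$ to $Y$ form the space
\[
Z=\{(x,n,v)\in Y\times\Z\times V:(x_0,n,v)\in\RR_g\},
\]
which is denoted $Z^u(P)$ in \cite{DGMW}.

\subsection{The linking algebra}
The algebra $C^*(\LL)$ contains $S=C^*(\GG)$ and $R:=C^*(\RR_g)$ as corners, and the cocycle $(x,n,y)\mapsto n$ defines a $\T$-action on it. A product of subspaces will mean the closed linear span of the products.

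Let $A:=C(V)\subseteq R$ and $E:=C(\RR^{1,0})\subseteq R$. Let $H$ be the closure of the compactly supported functions on the open set $\{(x,0,x_0):x\in Y\}\subseteq Z$. We view elements of $E$ as functions on $V$, and $C_c(Y)$ as a dense subspace of $H$. Convolution gives
\begin{gather*}
(aea')(v)=a(v)e(v)a'(gv),\qquad(e^*e')(w)=\sum_{gv=w}\overline{e(v)}e'(v),\\
(\xi a)(x)=\xi(x)a(x_0),\qquad(\xi^*\xi')(v)=\sum_{x_0=v}\overline{\xi(x)}\xi'(x).
\end{gather*}
So $E$ and $H$ are the modules named in Theorem \ref{thm:morita}.

Choose a partition of unity $(\chi_i^2)_{i=1}^N$ on $V$ subordinate to open sets on which $g$ is injective, and regard the $\chi_i$ as elements of $E$. Since $\pi_0$ is an open surjection and $V$ is compact, some $\xi\in C_c(Y)$ has $\xi^*\xi$ invertible in $A$. Put $u:=\xi(\xi^*\xi)^{-1/2}\in C_c(Y)$. Then
\begin{equation}\label{eq:frames}
\sum_i\chi_i\chi_i^*=1_A,\qquad u^*u=1_A.
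\end{equation}

We use the gauge-invariant uniqueness theorem \cite[Theorem 6.4]{Kat}. It states that a covariant representation of a correspondence $F$ induces a faithful representation of $O_F$ if it is injective on the coefficient algebra and admits a gauge action.

\begin{lemma}\label{lem:recognition}
Let $C$ be a $C^*$-algebra with a $\T$-action. Suppose it is generated by a $C^*$-subalgebra $C_0$ of degree $0$ and a closed $C_0$-sub-bimodule $F$ of degree $1$, and that $F^*F\subseteq C_0\subseteq FF^*$. Then $O_F\cong C$ equivariantly.
\end{lemma}

\begin{proof}
The inclusions form an injective representation of the $C_0$-correspondence $F$, and it identifies $\K(F)$ with $FF^*$. As $C_0\subseteq FF^*$, each $a\in C_0$ is the image of the compact operator by which it acts on $F$. This is covariance, so the uniqueness theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:morita}]
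Multiplication in $\LL$ gives commuting actions of $\GG$ and $\RR_g$ on $Z$, compatible with the cocycles. The maps $r:Z\to Y$ and $s:Z\to V$ are open. They are onto because of the arrows $(x,0,x_0)$ and Theorem \ref{thm:cover}. If $z,z'\in Z$ have the same source, then $z'z^{-1}$ is the unique element of $\GG$ moving $z$ to $z'$, and it depends continuously on $(z,z')$. Thus the left action is free and proper, with quotient $V$. Symmetrically, the right action is free and proper, with quotient $Y$. So $Z$ is an equivalence in the sense of \cite{MRW}.

Next, $E^k(E^l)^*$ contains the functions $f(v)\overline{f'(w)}$ on $\RR^{k,l}$ for all $f,f'\in C(V)$, where $E^0:=A$. By the Stone-Weierstrass theorem, $A$ and $E$ generate $R$. By \eqref{eq:frames}, $E^*E\subseteq A\subseteq EE^*$. Lemma \ref{lem:recognition} gives $R\cong O_E$, which is Deaconu's theorem \cite{Dea}.

We claim that
\begin{equation}\label{eq:HRH}
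S=HRH^*.
\end{equation}
The inclusion $\supseteq$ is clear. By a partition of unity, $C_c(\GG)$ is spanned by functions $f$ supported in sets $r^{-1}(U)\cap s^{-1}(U')$, with $\pi_0$ injective on the open sets $U,U'\subseteq Y$. By Proposition \ref{prop:pullback}, such a set maps homeomorphically onto an open subset of $\RR_g$, so $f$ corresponds to some $b\in C_c(\RR_g)$. Then $f=\xi b\eta^*$ for any $\xi\in C_c(U)$ and $\eta\in C_c(U')$ that equal $1$ on the range and the source, respectively, of the support of $f$. This proves the claim.

Put $\tilde A:=HH^*$ and $\tilde E:=HEH^*$. We have $H^*H=A$ by \eqref{eq:frames}. Multiplication therefore identifies $\tilde A$ with $\K(H)$ and $\tilde E$ with $H\otimes_AE\otimes_AH^*$, and
\[
\tilde E^*\tilde E=HE^*EH^*\subseteq\tilde A\subseteq HEE^*H^*=\tilde E\tilde E^*.
\]
Since $A$ and $E$ generate $R$, equation \eqref{eq:HRH} and the identity
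\begin{equation}\label{eq:insert}
\xi bb'\eta^*=(\xi bu^*)(ub'\eta^*)
\end{equation}
show that $\tilde A$ and $\tilde E$ generate $S$. Lemma \ref{lem:recognition} gives $S\cong O_{\tilde E}$.
\end{proof}

The last step is an instance of the Morita invariance of Cuntz-Pimsner algebras, studied by Muhly and Solel \cite{MS}.

\section{The Pimsner extension and $K$-theory}\label{sec:ktheory}

By \eqref{eq:frames}, $j(b):=ubu^*$ is an equivariant isomorphism of $R$ onto the corner of $S$ cut out by $uu^*$. The corner is full by \eqref{eq:HRH} and \eqref{eq:insert}, so $j$ is a $KK$-equivalence. Define
\begin{equation}\label{eq:maps}
\theta:A\to M_N(A),\quad\theta(a):=(\chi_i^*a\chi_k)_{i,k},\qquad\qquad\iota:A\to S,\quad\iota(a):=uau^*.
\end{equation}

The following operator is that of \cite{DGMW}, which follows \cite{GM}. For $(v,n,w)\in\RR_g$, let $\kappa$ be the least $l\geq\max\{0,-n\}$ with $g^{n+l}v=g^lw$, and put
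\[
\psi(v,n,w):=\begin{cases}n,&\kappa=0,\\-|n|-\kappa,&\kappa>0.\end{cases}
\]
The sets $\RR^{n+l,l}$ are compact and open and they increase with $l$. Hence $\psi:\RR_g\to\Z$ is continuous and proper. We pull $\psi$ back to $\LL$.

Complete $C_c(Z\sqcup\RR_g)$ in the $A$-valued inner product $\langle f,f'\rangle(v)=\sum_{s(z)=v}\overline{f(z)}f'(z)$. This gives a Hilbert module $L^2(Z)\oplus L^2(\RR_g)$, on which $C^*(\LL)$ acts by convolution. Let $D=D_Z\oplus D_\RR$ be the closure of multiplication by $\psi$.

\begin{prop}\label{prop:cycle}
The pairs $(L^2(Z),D_Z)$ and $(L^2(\RR_g),D_\RR)$ are odd $\T$-equivariant unbounded Kasparov modules for $(S,A)$ and $(R,A)$, respectively. Moreover, $j^*[D_Z]=[D_\RR]$, and this is the class of the Toeplitz extension of $O_E\cong R$.
\end{prop}

\begin{proof}
The operator $D$ is $\T$-invariant. It is self-adjoint and regular, because it is symmetric and $D\pm i$ map $C_c(Z\sqcup\RR_g)$ onto itself.

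For $f\in C_c(Y\sqcup V)$, the operator $f(D+i)^{-1}$ is multiplication by a function in $C_0(Z\sqcup\RR_g)$, since $\psi$ is proper on $\RR_g$. Such multiplications are compact, because a function with compact support in an open set where $s$ is injective acts as a rank one operator. As $C_c(Y\sqcup V)$ contains an approximate unit for $C^*(\LL)$, the resolvent of $D$ is locally compact.

The operator $D$ commutes with $A$ and with $C_c(Y)\subseteq H$, as these are supported on arrows lying over units of $\RR_g$. For $e\in E$ we have $(ef)(v,n,w)=e(v)f(gv,n-1,w)$. So $[D,e]$ is $e$ followed by multiplication by
\[
m(v,n,w)=\psi(v,n,w)-\psi(gv,n-1,w).
\]
Let $l=\kappa(v,n,w)$. If $n+l>0$, then $\kappa(gv,n-1,w)=l$ and $|m|=1$. If $n+l=0$, then $\kappa(gv,n-1,w)=l+1$ and $m=-2l+(2l+2)=2$. Thus $[D,e]$ is bounded. By \eqref{eq:HRH}, the $*$-algebra generated by $A$, $E$ and $C_c(Y)$ contains dense subalgebras of $R$ and $S$. This proves the first assertion.

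The isometry $u:L^2(\RR_g)\to L^2(Z)$ intertwines $D_\RR$ with $D_Z$, and $b$ with $j(b)$. Since $j(R)$ vanishes on the complement of its range, $j^*[D_Z]=[D_\RR]$.

The class $[D_\RR]$ is that of the extension obtained by compressing $R$ with the spectral projection of $D_\RR$ for $[0,\infty)$. Now $\{\psi\geq0\}=\bigsqcup_{n\geq0}\RR^{n,0}$, so the range of this projection is the Fock module $\bigoplus_{n\geq0}E^n$. On it, $A$ acts by the left action and $E$ by the creation operators. The compression therefore agrees on generators with the Busby invariant of the Toeplitz extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ktheory}]
The correspondence $E$ is full, and $A$ acts on it faithfully by compact operators. For such a correspondence, Pimsner \cite[Section 4]{Pim} gives a six term exact sequence relating $K_*(A)$ and $K_*(O_E)$. Its maps are induced by $1-[E]$, by the inclusion $A\subseteq O_E$, and by the class of the Toeplitz extension.

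By \eqref{eq:frames}, $e\mapsto(\chi_i^*e)_i$ identifies $E$ with $\theta(1)A^N$ and the left action with $\theta$. Hence $[E]=[\theta]$ in $KK(A,A)$. Now replace $K_*(O_E)$ by $K_*(S)$ using $j_*$. The inclusion becomes $\iota$, and by Proposition \ref{prop:cycle} the boundary map becomes the product with $[D_Z]$.
\end{proof}

The classes of $\theta$ and $\iota$ are represented by the modules $E$ and $uu^*S$ with the zero operator. Thus every map in the sequence comes from an explicit unbounded Kasparov module.

\end{document}
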